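\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newtheorem{knownlemma}[knownthm]{Lemma}
\newtheorem{knowndef}[knownthm]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rmn}{(\mathbb{R}^n)^m}
\newcommand{\Sph}{\mathbb{S}^{mn-1}}
\newcommand{\Ap}{\mathrm{A}}
\newcommand{\xxi}{\vec{\boldsymbol{\xi}}}
\newcommand{\www}{\vec{\boldsymbol{w}}}
\newcommand{\yyy}{\vec{\boldsymbol{y}}}
\newcommand{\zzz}{\vec{\boldsymbol{z}}}
\newcommand{\ppp}{\vec{\boldsymbol{p}}}
\newcommand{\fff}{\vec{\boldsymbol{f}}}
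\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Weighted estimates for multilinear rough singular integrals]{A Short Proof of the Weighted Estimates for Multilinear Rough Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved that the $m$-linear singular integral associated with a mean zero function $\Omega\in L^q(\mathbb{S}^{mn-1})$ maps $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ to $L^p(v_{\www})$ when $1<p_j<\infty$, $p_j\ge q'$, and $\www\in \Ap_{\ppp/q'}$. We give a short proof of the full statement which assumes no earlier result on rough kernels. Weights are used only for bounded $\Omega$, where standard Calder\'on-Zygmund theory applies, and the class $\Ap_{\ppp/q'}$ is produced by interpolation in $\Omega$. The frequency decay needed for summation comes from Young's convolution inequality.
\end{abstract}

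\maketitle

\section{Introduction}

Every $\Omega\in L^1(\mathbb{S}^{n-1})$ with vanishing integral gives rise to a homogeneous singular integral
$$T_\Omega f(x):=\mathrm{p.v.}\int_{\Rn}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy.$$
Calder\'on and Zygmund \cite{CZ56} discovered that its $L^p$ boundedness requires no smoothness of $\Omega$. Duoandikoetxea and Rubio de Francia \cite{DR86} treated Muckenhoupt weights for bounded $\Omega$, and Watson \cite{Wa90} and Duoandikoetxea \cite{Du93} found the following result for unbounded $\Omega$.

\begin{knownthm}[\cite{Du93,Wa90}]\label{linear}
If $\Omega\in L^q(\mathbb{S}^{n-1})$, $1<q\le\infty$, has vanishing integral, then $T_\Omega$ is bounded on $L^p(w)$ whenever $1<p<\infty$, $p\ge q'$, and $w\in A_{p/q'}$.
\end{knownthm}

This paper concerns the $m$-linear form of Theorem \ref{linear}. From now on $m\ge2$, $\Omega\in L^1(\Sph)$, and $K(\yyy):=\Omega(\yyy/|\yyy|)|\yyy|^{-mn}$ for $\yyy=(y_1,\dots,y_m)\in\Rmn$. When $\int\Omega\,d\sigma=0$, we put
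$$\LL_\Omega(f_1,\dots,f_m)(x):=\mathrm{p.v.}\int_{\Rmn}K(\yyy)\prod_{j=1}^m f_j(x-y_j)\,d\yyy,\qquad f_j\in\mathscr{C}_c^\infty(\Rn).$$
Smooth $\Omega$ are covered by the work of Coifman and Meyer \cite{CM78} and of Grafakos and Torres \cite{GT02}. For rough $\Omega$, unweighted bounds were obtained through wavelet expansions by Grafakos, He, and Honz\'ik \cite{GHH18} when $m=2$, and by Grafakos, He, Honz\'ik, and Park \cite{GHHP23,GHHP24} for all $m$. Building on those bounds, Dosidis and Slav\'ikov\'a \cite{DS24} reached every $q>1$.

The relevant weights are those of Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT}. By a weight we mean a measurable function that is positive and finite almost everywhere.

\begin{knowndef}[\cite{LOPTT}]\label{defAp}
Given $\ppp=(p_1,\dots,p_m)\in[1,\infty)^m$ and weights $\www=(w_1,\dots,w_m)$, set $1/p=\sum_j1/p_j$ and $v_{\www}:=\prod_jw_j^{p/p_j}$. We write $\www\in\Ap_{\ppp}$ if
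$$\Big(\frac1{|Q|}\int_Qv_{\www}\Big)^{1/p}\prod_{j=1}^m\Big(\frac1{|Q|}\int_Qw_j^{1-p_j'}\Big)^{1/p_j'}$$
is bounded over all cubes $Q\subset\Rn$. A factor with $p_j=1$ stands for $\operatorname{ess\,sup}_Qw_j^{-1}$.
\end{knowndef}

We give a new proof of the following theorem of Park \cite{Pa25}.

\begin{theorem}\label{main}
Let $1<q\le\infty$ and let $\Omega\in L^q(\Sph)$ have vanishing integral. Let $1<p_1,\dots,p_m<\infty$ with $p_j\ge q'$ for every $j$, and let $1/p=\sum_j1/p_j$. If $\www\in\Ap_{(p_1/q',\dots,p_m/q')}$, then
$$\big\|\LL_\Omega(f_1,\dots,f_m)\big\|_{L^p(v_{\www})}\lesssim\|\Omega\|_{L^q(\Sph)}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)},\qquad f_j\in\mathscr{C}_c^\infty(\Rn).$$
\end{theorem}

Following \cite{DR86}, the proof in \cite{Pa25} splits $\LL_\Omega$ into pieces of relative frequency $2^\mu$. It quotes their unweighted decay from \cite{DS24}, and it establishes a weighted bound for each piece through a pointwise estimate of the sharp maximal function. Sparse domination offers another route to weighted bounds; see \cite{Ba17,DX25} and especially Cao, Du, and Yabuta \cite{CDY26}, who found the optimal open sparse range. Their argument combines a stopping time construction with the decay estimates of \cite{DS24,GHH18}. We also mention that Theorem \ref{main} was extended to maximal truncations in \cite{Pa26}.

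Our starting point is that no weighted estimate has to be proved directly for unbounded $\Omega$. Formally, Theorem \ref{main} is the result of interpolating, with parameter $1/q'$, between the following two situations:
\begin{itemize}
\item $\Omega\in L^1$, all $p_j$ are infinite, and there are no weights;
\item $\Omega\in L^\infty$, and the weights are those of Calder\'on-Zygmund theory.
\end{itemize}
The reverse H\"older inequality leaves enough room to replace the infinite exponents by large finite ones. The endpoints $p_j=q'$ and the range $p\le1$ need no separate treatment. Decay in $\mu$ is then required only for bounded $\Omega$ and for one tuple of exponents of our choice. For $p_1=\dots=p_m=m+1$ we derive it from Young's convolution inequality (Lemma \ref{single}). Thus the proof uses no wavelets, no sparse domination, and no sharp maximal estimate for rough kernels. The only facts about singular integrals that we quote are the Coifman-Meyer theorem, the weighted bound for standard kernels in \cite{LOPTT}, and the linear vector-valued Calder\'on-Zygmund theorem.

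Several of the ingredients come from earlier work. Transferring decay by interpolation with change of weights is the method of \cite{DR86,Du93,Wa90}, used for multilinear operators in \cite{CHS17,Pa25}. The use of a small H\"older exponent in \eqref{holder} comes from \cite{GHH18}, and interpolation in $\Omega$ was used without weights in \cite{DS24,GHHP24}. The estimates \eqref{L1} and \eqref{unweighted}, which we reprove, are due to Dosidis and Slav\'ikov\'a \cite{DS24}, as is the use of shifted square functions for them. Bhojak and Shrivastava \cite{BS25} and Cen \cite{Ce26} have already replaced wavelets by local Fourier arguments. Finally, the convolution inequality behind Lemma \ref{single} has a discrete counterpart in the work of Kato, Miyachi, and Tomita \cite{KMT21} on pseudo-differential operators.

\medskip

Section \ref{prelim} collects the standard tools. In Section \ref{proofmain} we deduce Theorem \ref{main} from two unweighted estimates, stated as Proposition \ref{key}, and in Section \ref{proofkey} we prove that proposition.

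\medskip

\noindent{\bf Notation.}
We write $\|\cdot\|_s$ for the unweighted $L^s$ norm, on Euclidean space or on the sphere. Unless stated otherwise, $\fff=(f_1,\dots,f_m)$ has entries in $L_c^\infty(\Rn)$, the space of bounded functions with compact support. We always have $1/p=\sum_{j=1}^m1/p_j$, and we put $\kappa\ppp:=(\kappa p_1,\dots,\kappa p_m)$ and $\www^t:=(w_1^t,\dots,w_m^t)$. For a kernel $F$ on $\mathbb{R}^d$ and $l\in\mathbb{Z}$, let $F_l(x):=2^{ld}F(2^lx)$ and $\wh F(\xi):=\int F(x)e^{-2\pi ix\cdot\xi}dx$. For $h\in L^1(\Rmn)$, let
$$T_h(\fff)(x):=\int_{\Rmn}h(\yyy)\prod_{j=1}^mf_j(x-y_j)\,d\yyy.$$
Implicit constants may depend on the dimensions, exponents, weights, and fixed auxiliary functions. They never depend on $\Omega$, $\fff$, or the parameters $\mu$ and $N$ below.

\section{Preliminaries}\label{prelim}

\subsection{Shifted maximal and square functions}

The next lemma is well known (see \cite{Mu14,DS24}), and we recall its proof.

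\begin{knownlemma}\label{shift}
Let $\phi$ be a Schwartz function on $\Rn$ and $1<s<\infty$. Let $r=\infty$, or let $r=2$ and $\wh\phi(0)=0$. Then for every $y\in\Rn$,
$$\Big\|\,\big\|\{\phi_l*f(\cdot-2^{-l}y)\}_{l\in\mathbb{Z}}\big\|_{\ell^r}\Big\|_s\lesssim\log(2+|y|)\,\|f\|_s.$$
\end{knownlemma}

\begin{proof}
We may restrict $l$ to a finite set. The operator is convolution with the $\ell^r$-valued kernel $\{\zeta_l\}_l$, where $\zeta:=\phi(\cdot-y)$. It is bounded from $L^r$ to $L^r(\ell^r)$ uniformly in $y$, trivially if $r=\infty$ and by Plancherel's theorem if $r=2$. Since $\|\nabla\zeta\|_1+\|\zeta\|_1\lesssim1$ and $\int|x||\zeta(x)|\,dx\lesssim1+|y|$, we have, for $z\ne0$,
$$\sum_l\int_{|x|>2|z|}|\zeta_l(x-z)-\zeta_l(x)|\,dx\lesssim\sum_l\min\Big\{2^l|z|,\,1,\,\frac{1+|y|}{2^l|z|}\Big\}\lesssim\log(2+|y|).$$
By the vector-valued Calder\'on-Zygmund theorem \cite[Chapter V, Section 3]{GR85}, the $L^s$ operator norm is at most a constant times the sum of the $L^r$ operator norm and this H\"ormander constant.
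\end{proof}

\subsection{Multiple weight classes}

We need one openness property; compare \cite[Lemmas 4--6]{Pa25}.

\begin{lemma}\label{open}
Suppose that $\kappa_0p_j\ge1$ for all $j$ and $\www\in\Ap_{\kappa_0\ppp}$. If $(t,\kappa)$ is close enough to $(1,\kappa_0)$ and $\kappa p_j>1$ for all $j$, then $\www^t\in\Ap_{\kappa\ppp}$.
\end{lemma}

\begin{proof}
Let $\langle g\rangle_{s,Q}$ be the norm of $g$ in $L^s(Q,dx/|Q|)$, which increases with $s\in(0,\infty]$. By Definition \ref{defAp}, $\www^t\in\Ap_{\kappa\ppp}$ if and only if
\begin{equation}\label{means}
\sup_Q\ \langle v_{\www}\rangle_{t,Q}^{1/p}\prod_{j=1}^m\langle w_j^{-1}\rangle_{t/(\kappa p_j-1),Q}^{1/p_j}<\infty.
\end{equation}
By \cite[Theorem 3.6]{LOPTT}, the hypothesis implies that $v_{\www}\in A_\infty$, and that $w_j^{-1/(\kappa_0p_j-1)}\in A_\infty$ whenever $\kappa_0p_j>1$. The reverse H\"older inequality therefore bounds the corresponding averages in \eqref{means} by a constant times their values at $(t,\kappa)=(1,\kappa_0)$. The same bound is trivial when $\kappa_0p_j=1$, since that value is then $\langle w_j^{-1}\rangle_{\infty,Q}$.
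\end{proof}

\subsection{Multilinear Calder\'on-Zygmund operators}

We use two standard theorems, and only for Schwartz kernels $\KK$ on $\Rmn$. Let $\|T_{\KK}\|_*$ be the norm of $T_{\KK}$ from $L^{m+1}\times\dots\times L^{m+1}$ to $L^{(m+1)/m}$.

\begin{knownlemma}[\cite{CM78,GT02}]\label{CM}
If $|\partial^\alpha\wh\KK(\xxi)|\lesssim_\alpha A|\xxi|^{-|\alpha|}$ for all multi-indices $\alpha$, then $\|T_\KK\|_*\lesssim A$.
\end{knownlemma}

\begin{knownlemma}[{\cite[Corollary 3.9]{LOPTT}}]\label{CZ}
Let $0<\eta\le1$. Suppose that $\|T_\KK\|_*\le A$ and
\begin{equation}\label{standard}
|\KK(\yyy)|\le\frac A{|\yyy|^{mn}},\qquad|\KK(\yyy+\zzz)-\KK(\yyy)|\le\frac{A|\zzz|^\eta}{|\yyy|^{mn+\eta}}\quad\text{for }2|\zzz|\le|\yyy|.
\end{equation}
If $1<p_1,\dots,p_m<\infty$ and $\www\in\Ap_{\ppp}$, then
$\|T_\KK(\fff)\|_{L^p(v_{\www})}\lesssim_\eta A\prod_{j}\|f_j\|_{L^{p_j}(w_j)}$.
\end{knownlemma}

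\subsection{Complex interpolation}

We use the following form of the Stein-Weiss theorem \cite{SW58}; see \cite[Theorem 3.1]{COY22} for a general multilinear version. Since the target exponents may be less than one, we include the usual proof.

\begin{knownlemma}\label{interp}
Let $U$ be an $(m+1)$-linear map from $L^1(\Sph)\times L_c^\infty(\Rn)^m$ to the continuous functions on $\Rn$, with $\|U(\Omega,\fff)\|_\infty\le C\|\Omega\|_1\prod_j\|f_j\|_1$ for some $C$. Let $0<\theta<1\le u<\infty$. For $0\le j\le m$, let $W_j$ be a weight, let $0<a_j,b_j<\infty$, and set $1/c_j=(1-\theta)/a_j+\theta/b_j$. If
\begin{align*}
\|U(\Omega,\fff)\|_{a_0}&\le M_0\|\Omega\|_u\prod_{j=1}^m\|f_j\|_{a_j},\\
\|W_0U(\Omega,\fff)\|_{b_0}&\le M_1\|\Omega\|_\infty\prod_{j=1}^m\|W_jf_j\|_{b_j}
\end{align*}
for all $\Omega$ and $\fff$, then
$$\|W_0^\theta U(\Omega,\fff)\|_{c_0}\le M_0^{1-\theta}M_1^\theta\,\|\Omega\|_{u/(1-\theta)}\prod_{j=1}^m\|W_j^\theta f_j\|_{c_j}.$$
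\end{knownlemma}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $\log|\Omega|$ is bounded on $\{\Omega\ne0\}$, and that $\log|f_j|$ and $\log W_j$ are bounded on $\{f_j\ne0\}$. Normalize so that $\|\Omega\|_{u/(1-\theta)}=\|W_j^\theta f_j\|_{c_j}=1$. On those sets define
$$\Omega_z:=\frac{\Omega}{|\Omega|}|\Omega|^{\frac{1-z}{1-\theta}},\qquad f_{j,z}:=\frac{f_j}{|f_j|}\,|W_j^\theta f_j|^{c_j(\frac{1-z}{a_j}+\frac z{b_j})}\,W_j^{-z},$$
and extend these functions by zero. For each $x$, the function $F(z,x):=U(\Omega_z,f_{1,z},\dots,f_{m,z})(x)$ is entire in $z$ and bounded for $0\le\operatorname{Re}z\le1$, and $F(\theta,x)=U(\Omega,\fff)(x)$. The hypotheses give $\|F(i\tau,\cdot)\|_{a_0}\le M_0$ and $\|W_0F(1+i\tau,\cdot)\|_{b_0}\le M_1$ for real $\tau$.

The harmonic measure of the strip at $\theta$ has masses $1-\theta$ and $\theta$ on the two boundary lines. Let $\nu_0$ and $\nu_1$ be its normalized restrictions to them. Subharmonicity of $\log|F(\cdot,x)|$ and Jensen's inequality yield
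$$|F(\theta,x)|\le\Big(\int|F(i\tau,x)|^{a_0}d\nu_0(\tau)\Big)^{\frac{1-\theta}{a_0}}\Big(\int|F(1+i\tau,x)|^{b_0}d\nu_1(\tau)\Big)^{\frac\theta{b_0}}.$$
Multiply by $W_0(x)^\theta$, and apply H\"older's inequality in $x$ and Tonelli's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may assume that $q<\infty$. Indeed, if $q=\infty$, then Lemma \ref{open} with $t=1$ gives $\www\in\Ap_{\ppp/q_0'}$ for some finite $q_0$ with $q_0'<\min_jp_j$, and $\|\Omega\|_{q_0}\lesssim\|\Omega\|_\infty$.

Fix a Schwartz function $\varphi$ on $\Rn$ with $\wh\varphi(\xi)=1$ for $|\xi|\le1$ and $\wh\varphi(\xi)=0$ for $|\xi|\ge2$. Put $\Phi(\yyy):=\varphi(y_1)\cdots\varphi(y_m)$ and $\Psi:=\Phi-\Phi_{-1}$. With $k:=K\chi_{\{1\le|\yyy|<2\}}$, define
$$H^0:=k*\Phi,\qquad H^\mu:=k*\Psi_\mu\quad(\mu=1,2,\dots),$$
and, for a positive integer $N$,
$$\KK^\mu:=\sum_{|\gamma|\le N}(H^\mu)_\gamma,\qquad T^\mu_\Omega:=T_{\KK^\mu}.$$
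These definitions make sense for every $\Omega\in L^1(\Sph)$, whatever its integral. Each $\KK^\mu$ is a Schwartz function that depends linearly on $\Omega$, and $\|\KK^\mu\|_\infty\le C_{\mu,N}\|\Omega\|_1$. Hence Lemma \ref{interp} applies to $U(\Omega,\fff)=T_\Omega^\mu(\fff)$.

As $M\to\infty$, we have $H^0+\dots+H^M=k*\Phi_M\to k$ in $L^1$. Therefore, at every $x$,
$$\sum_{\mu\ge0}T_\Omega^\mu(\fff)(x)=\int_{2^{-N}\le|\yyy|<2^{N+1}}K(\yyy)\prod_{j=1}^mf_j(x-y_j)\,d\yyy.$$
Under the assumptions of Theorem \ref{main}, the right side tends to $\LL_\Omega(\fff)(x)$ as $N\to\infty$. By Fatou's lemma and the subadditivity of $\|\cdot\|_{L^p(v_{\www})}^{\min\{1,p\}}$, it suffices to find $\epsilon>0$ such that, under those assumptions,
\begin{equation}\label{goal}
\|T_\Omega^\mu(\fff)\|_{L^p(v_{\www})}\lesssim2^{-\epsilon\mu}\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)},\qquad\mu\ge0.
\end{equation}

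We first record the kernel estimates. Let $B_0:=\|\Omega\|_1$, and let $B_\mu:=\|\Omega\|_\infty$ for $\mu>0$. Since $k$ is supported in $\{|\yyy|\le2\}$ and $\Phi$, $\Psi$ are Schwartz functions,
$$|H^\mu(\yyy)|+2^{-\mu}|\nabla H^\mu(\yyy)|\lesssim B_\mu(1+|\yyy|)^{-mn-2}.$$
Summing the dilates gives $|\KK^\mu(\yyy)|\lesssim B_\mu|\yyy|^{-mn}$ and $|\nabla\KK^\mu(\yyy)|\lesssim2^\mu B_\mu|\yyy|^{-mn-1}$. Since $\min\{1,2^\mu|\zzz|/|\yyy|\}\le(2^\mu|\zzz|/|\yyy|)^\eta$, it follows that for every $0<\eta\le1$,
\begin{equation}\label{holder}
\KK^\mu\text{ satisfies \eqref{standard} with }A\lesssim2^{\eta\mu}B_\mu.
\end{equation}

\subsection{The case when $\mu=0$}

The function $\wh{H^0}=\wh k\,\wh\Phi$ is supported in a fixed ball, and its derivatives of each order are $O(\|\Omega\|_1)$. It vanishes at the origin because $\int\Omega\,d\sigma=0$. Summing geometric series, we get $|\partial^\alpha\wh{\KK^0}(\xxi)|\lesssim_\alpha\|\Omega\|_1|\xxi|^{-|\alpha|}$, so that $\|T_\Omega^0\|_*\lesssim\|\Omega\|_1$ by Lemma \ref{CM}. Moreover $\Ap_{\ppp/q'}\subset\Ap_{\ppp}$, because the expression in \eqref{means} decreases as $\kappa$ increases. Now \eqref{holder} and Lemma \ref{CZ} prove \eqref{goal} for $\mu=0$.

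\subsection{The case when $\mu>0$}

From here on the integral of $\Omega$ is arbitrary. The two estimates below are proved in Section \ref{proofkey}.

\begin{proposition}\label{key}
Let $\mu>0$. If $1<p,p_1,\dots,p_m<\infty$, then
\begin{equation}\label{L1}
\|T_\Omega^\mu(\fff)\|_p\lesssim\mu^{m+1}\|\Omega\|_1\prod_{j=1}^m\|f_j\|_{p_j}.
\end{equation}
Furthermore,
\begin{equation}\label{decay}
\|T_\Omega^\mu(\fff)\|_{(m+1)/m}\lesssim\mu^{m+1}2^{-\frac\mu{2m}}\|\Omega\|_\infty\prod_{j=1}^m\|f_j\|_{m+1}.
\end{equation}
\end{proposition}

They supply the two ends of our interpolation.

\begin{corollary}\label{ends}
Let $\mu>0$ and $1<p_1,\dots,p_m<\infty$. If $p>1$ and $u>1$, then there is $\delta=\delta(\ppp,u)>0$ such that
\begin{equation}\label{unweighted}
\|T_\Omega^\mu(\fff)\|_p\lesssim2^{-\delta\mu}\|\Omega\|_u\prod_{j=1}^m\|f_j\|_{p_j}.
\end{equation}
With no restriction on $p$, if $\www\in\Ap_{\ppp}$ and $0<\eta\le1$, then
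\begin{equation}\label{weighted}
\|T_\Omega^\mu(\fff)\|_{L^p(v_{\www})}\lesssim_\eta2^{\eta\mu}\|\Omega\|_\infty\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{unweighted}, define $a_j$ by $1/p_j=(1-\theta)/a_j+\theta/(m+1)$. If $\theta>0$ is small, then $1/a_j>0$, $\sum_{j=1}^m1/a_j<1$, and $1/(1-\theta)\le u$. Apply Lemma \ref{interp}, with all weights equal to $1$, to \eqref{L1} for the exponents $a_1,\dots,a_m$ and to \eqref{decay}. This gives \eqref{unweighted} for any $\delta<\theta/(2m)$.

For \eqref{weighted}, note that $\|T_\Omega^\mu\|_*\lesssim\|\Omega\|_\infty$ by \eqref{decay}, and use \eqref{holder} and Lemma \ref{CZ}.
\end{proof}

Now let $\ppp$, $q$, and $\www$ be as in Theorem \ref{main}. For $t>1$, set
$$\kappa:=\frac{\sqrt t}{q'},\qquad\theta:=\frac\kappa t,\qquad\lambda:=(1-\theta)t',\qquad u:=(1-\theta)q.$$
Then $\kappa p_j\ge\sqrt t>1$. Also $\theta<1/q'$, so that $u>1$ and $\lambda>t'/q$. By Lemma \ref{open}, we can fix $t$ so close to $1$ that
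$$\www^t\in\Ap_{\kappa\ppp}\qquad\text{and}\qquad\lambda p>1.$$
Thus \eqref{unweighted} holds for the exponents $\lambda\ppp$, and \eqref{weighted} holds for the exponents $\kappa\ppp$ and the weights $\www^t$. These are the hypotheses of Lemma \ref{interp} with
$$(a_0,b_0,W_0)=\big(\lambda p,\ \kappa p,\ v_{\www}^{t/(\kappa p)}\big),\qquad(a_j,b_j,W_j)=\big(\lambda p_j,\ \kappa p_j,\ w_j^{t/(\kappa p_j)}\big).$$
Our choices give
$$\frac{1-\theta}\lambda+\frac\theta\kappa=\frac1{t'}+\frac1t=1,\qquad\frac u{1-\theta}=q,\qquad W_0^\theta=v_{\www}^{1/p},\qquad W_j^\theta=w_j^{1/p_j}.$$
In particular $c_0=p$ and $c_j=p_j$, and the lemma yields
$$\|T_\Omega^\mu(\fff)\|_{L^p(v_{\www})}\lesssim_\eta2^{-((1-\theta)\delta-\theta\eta)\mu}\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.$$
Neither $\theta$ nor $\delta$ depends on $\eta$. Taking $\eta$ small proves \eqref{goal}, and with it Theorem \ref{main}. \qed

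\section{Proof of Proposition \ref{key}}\label{proofkey}

We argue by duality, with a test function $f_0\in L_c^\infty(\Rn)$ and $p_0:=p'$. Throughout, $y_0:=0$ and $\xi_0:=-(\xi_1+\dots+\xi_m)$. For $h\in L^1(\Rmn)$, define
\begin{equation}\label{form}
\Lambda_h(g_0,\dots,g_m):=\int_{\Rn}g_0\,T_h(g_1,\dots,g_m)\,dx=\int_{\Rmn}\wh h(\xxi)\prod_{j=0}^m\wh{g_j}(\xi_j)\,d\xxi.
\end{equation}
The second equality holds for Schwartz functions $g_j$. If $h\in L^2$ as well, it holds for $g_j\in L^1\cap L^2$.

Let $\rho:=\chi_{B(0,1)}/|B(0,1)|$ on $\Rn$. We claim that $\wh\Psi(\xxi)$ is a finite sum of terms
\begin{equation}\label{para}
\big(1-\wh\rho(\xi_a)\big)\prod_{j=0}^m\wh{\phi^j}(\xi_j),\qquad\wh{\phi^j}\in\mathscr{C}_c^\infty(\Rn),\quad1\le a\le m,
\end{equation}
in each of which $\wh{\phi^a}(0)=\wh{\phi^b}(0)=0$ for some $b\in\{0,\dots,m\}\setminus\{a\}$. This is essentially the usual paraproduct decomposition. By telescoping,
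$$\wh\Psi(\xxi)=\wh\varphi\Big(\frac{\xi_0}{2m}\Big)\sum_{a=1}^m\big(\wh\varphi(\xi_a)-\wh\varphi(2\xi_a)\big)\prod_{1\le j<a}\wh\varphi(2\xi_j)\prod_{a<j\le m}\wh\varphi(\xi_j),$$
where the first factor equals $1$ on the support of $\wh\Psi$. On the support of the $a$th term we have $|\xi_a|\ge1/2$, so that $|\xi_b|\ge1/(2m)$ for some $b\ne a$. That term is therefore unchanged when multiplied by
$$1-\prod_{\substack{0\le j\le m\\ j\ne a}}\wh\varphi(4m\xi_j)=\sum_{\substack{0\le b\le m\\ b\ne a}}\big(1-\wh\varphi(4m\xi_b)\big)\prod_{\substack{0\le j<b\\ j\ne a}}\wh\varphi(4m\xi_j).$$
Finally, $1-\wh\rho$ is smooth and vanishes only at the origin, so it can be factored out of $\wh\varphi-\wh\varphi(2\,\cdot)$. This proves the claim.

Fix one term \eqref{para}. We attach its first factor to the kernel and the others to the functions, by setting
$$h(\yyy):=k(\yyy)-\int_{\Rn}k(y_1,\dots,y_a-2^{-\mu}z,\dots,y_m)\rho(z)\,dz,\qquad g_j^\gamma:=\phi^j_{\gamma+\mu}*f_j.$$
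Then $\wh h(\xxi)=\wh k(\xxi)\big(1-\wh\rho(2^{-\mu}\xi_a)\big)$, and
\begin{equation}\label{hsize}
\operatorname{supp}h\subset\{|\yyy|\le3\},\qquad\|h\|_1\lesssim\|\Omega\|_1,\qquad\|h\|_2\lesssim\|\Omega\|_\infty.
\end{equation}
The Fourier transform of $(H^\mu)_\gamma$ is $\wh k(2^{-\gamma}\xxi)\wh\Psi(2^{-\gamma-\mu}\xxi)$. Hence \eqref{form} bounds $|\int f_0\,T_\Omega^\mu(\fff)|$ by a fixed number of sums of the form
$$\mathcal{I}:=\sum_{|\gamma|\le N}\big|\Lambda_{h_\gamma}(g_0^\gamma,\dots,g_m^\gamma)\big|.$$

For $x,z\in\Rn$, let $G_j(x,z)$ be the norm of the sequence $\{g_j^\gamma(x-2^{-\gamma}z)\}_\gamma$, taken in $\ell^2$ if $j\in\{a,b\}$ and in $\ell^\infty$ otherwise. Lemma \ref{shift}, with $l=\gamma+\mu$ and $y=2^\mu z$, gives
\begin{equation}\label{G}
\|G_j(\cdot,z)\|_{p_j}\lesssim\mu\|f_j\|_{p_j},\qquad|z|\le4,\quad0\le j\le m.
\end{equation}

\subsection{Proof of \eqref{L1}}

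By the Cauchy-Schwarz inequality in $\gamma$, H\"older's inequality in $x$, \eqref{hsize}, and \eqref{G},
$$\mathcal{I}\le\int_{\Rmn}|h(\yyy)|\int_{\Rn}\prod_{j=0}^mG_j(x,y_j)\,dx\,d\yyy\lesssim\mu^{m+1}\|\Omega\|_1\prod_{j=0}^m\|f_j\|_{p_j}.$$
This is the dual form of \eqref{L1}.

\subsection{Proof of \eqref{decay}}

The decay comes from the following estimate at a single scale.

\begin{lemma}\label{single}
Let $h\in L^2(\Rmn)$ be supported in $\{|\yyy|\le3\}$, and put $D(h):=\|h\|_2^{1-1/m}\|\wh h\|_\infty^{1/m}$. For $\gamma\in\mathbb{Z}$ and Schwartz functions $g_0,\dots,g_m$,
$$|\Lambda_{h_\gamma}(g_0,\dots,g_m)|\lesssim D(h)\int_{\Rn}\prod_{j=0}^m\Big(\int_{|z|\le4}|g_j(x-2^{-\gamma}z)|^2\,dz\Big)^{1/2}dx.$$
\end{lemma}

\begin{proof}
By scaling we may take $\gamma=0$. Let $s=2m/(m+1)$, so that $s'=2m/(m-1)$ and $\|\wh h\|_{s'}\le D(h)$ by Plancherel's theorem. Young's inequality bounds the convolution of $m+1$ functions pointwise by the product of their norms in $L^{(m+1)/m}=L^{2/s}$. Hence, for any $F_0,\dots,F_m\in L^1\cap L^2$, H\"older's inequality in \eqref{form} gives
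$$|\Lambda_h(F_0,\dots,F_m)|\le\|\wh h\|_{s'}\Big(\big(|\wh{F_0}|^s*\dots*|\wh{F_m}|^s\big)(0)\Big)^{1/s}\le D(h)\prod_{j=0}^m\|F_j\|_2.$$
It remains to insert this bound into the identity
$$\Lambda_h(g_0,\dots,g_m)=\frac1{|B(0,1)|}\int_{\Rn}\Lambda_h\big(g_0\chi_{B(x,1)},\,g_1\chi_{B(x,4)},\dots,g_m\chi_{B(x,4)}\big)\,dx,$$
which follows from Fubini's theorem and the support condition on $h$.
\end{proof}

We return to the kernel $h$ in \eqref{hsize}. Integration by parts shows that $|\int_1^2e^{-2\pi ir\tau}\,dr/r|\lesssim\min\{1,|\tau|^{-1}\}\le|\tau|^{-1/2}$. Using polar coordinates and $mn\ge2$, we obtain the classical estimate
$$|\wh k(\xxi)|\lesssim\|\Omega\|_\infty\int_{\Sph}|\omega\cdot\xxi|^{-1/2}\,d\sigma(\omega)\lesssim\|\Omega\|_\infty|\xxi|^{-1/2}.$$
Since $|1-\wh\rho(2^{-\mu}\xi_a)|\lesssim(2^{-\mu}|\xxi|)^{1/2}$, it follows that $\|\wh h\|_\infty\lesssim2^{-\mu/2}\|\Omega\|_\infty$. Together with \eqref{hsize}, this gives
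$$D(h)\lesssim2^{-\frac\mu{2m}}\|\Omega\|_\infty.$$

Now take $p_0=\dots=p_m=m+1$. We apply Lemma \ref{single} and the Cauchy-Schwarz inequality in $\gamma$, then H\"older's and Minkowski's inequalities (note that $m+1\ge2$), and finally \eqref{G}:
\begin{align*}
\mathcal{I}&\lesssim D(h)\int_{\Rn}\prod_{j=0}^m\Big(\int_{|z|\le4}G_j(x,z)^2\,dz\Big)^{1/2}dx\\
&\le D(h)\prod_{j=0}^m\Big(\int_{|z|\le4}\|G_j(\cdot,z)\|_{m+1}^2\,dz\Big)^{1/2}
\lesssim\mu^{m+1}2^{-\frac\mu{2m}}\|\Omega\|_\infty\prod_{j=0}^m\|f_j\|_{m+1}.
\end{align*}
This is the dual form of \eqref{decay}, and Proposition \ref{key} is proved. \qed

\end{document}
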